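# A short proof of the lifespan formulas for a class of 2-D nonlinear wave equations with small radial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Witt, and Yin determined the asymptotic lifespan of smooth solutions to the two-dimensional equation $\partial_t^2u-\operatorname{div}(c^2(u)\nabla u)=0$ with small, compactly supported, radial data, both for $c'(0)\ne0$ and for $c'(0)=0$, $c''(0)\neq0$. We give a short proof of their theorem which covers the two cases at once. Near the light cone, the solution is shown to follow the characteristics of a Burgers-type equation for as long as it is smooth, with no bound on its derivatives being required. The upper bound on the lifespan then holds because characteristics cannot cross. The lower bound follows from one energy inequality and Taylor's formula.

**Keywords:** Nonlinear wave equation, blowup, lifespan, Riemann invariants, conformal energy.

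**2020 Mathematics Subject Classification:** 35L72, 35B44, 35L65.

## §1. Introduction and main result

This paper deals with the Cauchy problem
$$
\begin{cases}
\partial_t^2u-\operatorname{div}(c^2(u)\nabla u)=0,\\
u(0,x)=\varepsilon u_0(x),\quad \partial_tu(0,x)=\varepsilon u_1(x),
\end{cases}\tag{1.1}
$$
in which $x\in\mathbb R^2$, $\varepsilon>0$ is small, and $u_0,u_1\in C_0^\infty(\mathbb R^2)$ are functions of $r=|x|$. The wave speed $c$ is smooth and satisfies
$$
c(u)=1+u^p+O(u^{p+1}),\qquad p=1\ \text{ or }\ p=2. \tag{1.2}
$$
As usual, smooth solutions are understood to stay in the region $c(u)>0$, where the equation is strictly hyperbolic. Their lifespan is denoted by $T_\varepsilon$. An equation of this form, with $c^2(u)=e^u$, governs the logarithm of the pressure in the pressure-gradient model of gas dynamics. Wave speeds with $c'(0)=0$ occur for nematic liquid crystals (see [11]).

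Sharp lifespan formulas for small radial waves go back to John [9] and Hörmander [6], who studied $\partial_t^2u=c^2(\partial_tu)\Delta u$. In two dimensions, see also [8] for radial solutions, [1] for axisymmetric compressible flows, and [2] for data without symmetry. Problem (1.1), whose coefficient depends on $u$ itself, was solved by Li, Witt, and Yin [11]. For $p=1$, their result was extended in [5] to nonradial data satisfying a nondegeneracy condition, by means of a Nash–Moser iteration. Recent related work treats exterior domains [4] and the 1-D version of (1.1) [15]. Our purpose is to give a simpler proof of the main theorem of [11]:

**Theorem 1.1.** *Let $u_0,u_1\in C_0^\infty(\mathbb R^2)$ be radial and not both identically zero. Then (1.1) has a $C^\infty$ solution on $0\le t<T_\varepsilon$, and its lifespan behaves as follows.*

(i) *If $c(u)=1+u+O(u^2)$, then*
$$
\lim_{\varepsilon\to0}\varepsilon\sqrt{T_\varepsilon}=\tau_0\equiv-\frac1{2\min_\sigma F_0'(\sigma)}. \tag{1.3}
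$$

(ii) *If $c(u)=1+u^2+O(u^3)$, then*
$$
\lim_{\varepsilon\to0}\varepsilon^2\ln T_\varepsilon=\nu_0\equiv-\frac1{2\min_\sigma\{F_0(\sigma)F_0'(\sigma)\}}. \tag{1.4}
$$

In these formulas $F_0$ is the Friedlander radiation field of $(u_0,u_1)$, that is,
$$
F_0(\sigma)=\frac1{2\pi\sqrt2}\int_\sigma^\infty\frac{\mathcal Ru_1(s)-(\mathcal Ru_0)'(s)}{\sqrt{s-\sigma}}\,ds,
\qquad \mathcal Ru_i(s)=\int_{\mathbb R}u_i\big(\sqrt{s^2+y^2}\big)\,dy .
$$

**Remark 1.1.** *By Lemma A.3, $F_0\not\equiv0$, and both $F_0$ and $F_0'$ tend to zero at $\pm\infty$. Hence $(F_0^p)'$ attains a negative minimum, and $\tau_0,\nu_0$ are positive and finite.*

**Remark 1.2.** *Apart from Sobolev's embedding, the proof quotes three textbook facts: the local existence theorem, the Moser inequalities, and the asymptotics of the linear wave equation. They are stated in the appendix. No result of [11] is used.*

We now describe the proof and compare it with the earlier one. In [11], the lower bound on $T_\varepsilon$ is obtained by gluing the linear solution to a nonlinear profile, estimating the residual of this approximate solution, and controlling the error with Klainerman's vector fields. The upper bound requires a second continuous induction, involving $L^1$ and weighted $L^\infty$ estimates, which leads to a Riccati equation for a derivative of $u$. The two cases are handled separately. The same two-part scheme is followed in [4].

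Here both bounds come from a single statement about $u$ itself, Lemma 2.3. Because (1.1) is in divergence form, it has Riemann invariants at the level of $u$, and their transport equations contain no derivatives of $u$ on the right. One can therefore locate the outgoing characteristics without knowing whether $\nabla u$ is large, and the upper bound is immediate. For the lower bound, we assume that $u$ and its first derivatives are bounded by $K\varepsilon t^{-1/2}$. An energy inequality then bounds the third derivatives, with a constant that depends on $K$. By Taylor's formula, first derivatives are thereby reduced to difference quotients. Far from the light cone these are small, and near the cone Lemma 2.3 bounds them independently of $K$. Thus we need no approximate solution, no Klainerman–Sobolev inequality, and no Riccati equation.

The individual tools are not new. Riemann invariants are the classical approach to 1-D blowup (see [10], and [15] for the 1-D form of (1.1)). Working in a strip along the light cone is John's idea [9], and Lemma 2.3 is a rigorous form of the Landau–Whitham rule for weak cylindrical waves [16, Chapter 9]. Our energy contains a version of Morawetz's conformal energy [14]; for 2-D decay of the solution itself up to a logarithm by weighted energies, see [17]. Improving the bounds given by an energy estimate through integration along characteristics is familiar from [12]. Deducing existence from convergence on the interval of existence is a known device in singular limit problems [3].

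In §2, we prove the energy inequality and describe the solution near the light cone. The lower and upper bounds on $T_\varepsilon$ are derived in §3 and §4, respectively. The appendix lists the quoted facts.

The following conventions are in force from now on.

- Let the data be supported in $\{r\le M\}$, $M\ge1$. **We move the initial time to $t_0=M+1$**, so that $u=0$ for $r\ge t-1$. This adds $t_0$ to $T_\varepsilon$ and does not affect (1.3) or (1.4). The radiation field becomes $F(\sigma)=F_0(\sigma+t_0)$.

- The slow time and its critical value are
$$
\tau(t)=\varepsilon^p\int_1^ty^{-p/2}\,dy,\qquad \tau_*=-\frac1{\min (F^p)'} .
$$
For $p=1$, one has $\tau=2\varepsilon(\sqrt t-1)$ and $\tau_*=2\tau_0$. For $p=2$, one has $\tau=\varepsilon^2\ln t$ and $\tau_*=\nu_0$.

- $w_0$ solves $\square w_0=0$ with data $(u_0,u_1)$ at $t=t_0$. By Lemma A.3, there is a constant $A$ such that $|w_0|+|\partial w_0|\le At^{-1/2}$ and $|F|\le A$. Here $\partial=(\partial_t,\nabla)$.

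- $\mu(t)$ is the largest of the $L^\infty(\mathbb R^2)$ norms of $u,u_t,u_r$ at time $t$, and $\|\cdot\|$ is the $L^2(\mathbb R^2)$ norm. We fix $\delta\in(0,1]$ such that $\frac12\le c\le2$ on $[-\delta,\delta]$.

- Constants $C$ do not depend on $\varepsilon$ or on time. The symbol $o(1)$ refers to $\varepsilon\to0$, and $\varepsilon$ is always taken small after all other parameters have been fixed.

## §2. Approximation of the solution to (1.1) near the light cone

### Part 1. The energy inequality and the linear regime

Write $a=c^2(u)$, so that the equation reads $ru_{tt}=(rau_r)_r$. Set
$$
X=tu_t+ru_r+u,\qquad Y=tau_r+ru_t,
$$
and define the energy
$$
E(t)=\int_{\mathbb R^2}\Big(\sum_{|\alpha|\le4}\big(|\nabla^\alpha u_t|^2+a|\nabla\nabla^\alpha u|^2\big)+aX^2+Y^2\Big)dx .
$$
Clearly $E(t_0)\le C\varepsilon^2$.

**Lemma 2.1.** *Whenever $\mu(t)\le\delta$, one has*
$$
E'(t)\le C\mu(t)^pE(t). \tag{2.1}
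$$
*If $\mu\le\delta$ on all of $[t_0,T_\varepsilon)$, then $T_\varepsilon=\infty$.*

**Proof.** By (1.2) and Lemma A.2,
$$
|a-1|+|\partial a|\le C\mu^p,\qquad \|\nabla^ja\|\le C\mu^{p-1}\|\nabla^ju\|\quad(1\le j\le5). \tag{2.2}
$$
(For $p=2$, write $a-1=uH(u)$ with $H(0)=0$.) For $|\alpha|\le4$, the expression $\partial_t^2\nabla^\alpha u-\operatorname{div}(a\nabla\nabla^\alpha u)$ is a sum of terms $\nabla^i(\nabla a)\,\nabla^j(\nabla u)$ with $i+j=|\alpha|$. By Lemma A.2 and (2.2), its $L^2$ norm is at most $C\mu^p\sqrt E$. Multiplying by $\nabla^\alpha u_t$ and integrating by parts, one bounds the time derivative of the first part of $E$ by $C\mu^pE$.

For the second part, the equation and the identity $(au_r)_t=(au_t)_r$ give
$$
\begin{aligned}
X_t&=tu_{tt}+ru_{tr}+2u_t=r^{-1}(rY)_r,\\
Y_t&=au_r+(tau_t+rau_r)_r=(aX)_r-ua_r .
\end{aligned}
$$
Hence
$$
\partial_t(aX^2+Y^2)=2r^{-1}(raXY)_r+a_tX^2-2ua_rY .
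$$
The first term on the right has integral zero over $\mathbb R^2$. Since $|a_t|\le C\mu^p$ and $|ua_r|\le C\mu^p|u_r|$, (2.1) follows.

Suppose that $T_\varepsilon<\infty$ and $\mu\le\delta$ on $[t_0,T_\varepsilon)$. Then $E$ is bounded by (2.1). By Sobolev's embedding and the equation, so are all derivatives of $u$ of order at most two. This contradicts Lemma A.1. ∎

**Lemma 2.2.** *There are times $t_\varepsilon\to\infty$ with $\tau(t_\varepsilon)\to0$ and $t_\varepsilon+1<T_\varepsilon$ such that, uniformly for $t_0\le t\le t_\varepsilon+1$ and $x\in\mathbb R^2$,*
$$
t^{1/2}\big(|\varepsilon^{-1}u-w_0|+|\partial(\varepsilon^{-1}u-w_0)|\big)=o(1).
$$

**Proof.** Fix an integer $n>t_0$ and let $t\le n+1$. As long as $\mu\le\delta$, (2.1) gives $E\le C_n\varepsilon^2$. Then $\mu\le C_n\varepsilon$, by Sobolev's embedding and the compact support of $u$. For $\varepsilon$ small depending on $n$, therefore, $\mu$ does not reach $\delta$, and $T_\varepsilon>n+1$ by Lemma 2.1.

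The function $u-\varepsilon w_0$ has zero data, and $\square(u-\varepsilon w_0)=\operatorname{div}((a-1)\nabla u)$ has $H^2$ norm at most $C_n\varepsilon^2$. The linear energy inequality yields
$$
|u-\varepsilon w_0|+|\partial(u-\varepsilon w_0)|\le C_n\varepsilon^2,\qquad t\le n+1 .
$$
Now take $t_\varepsilon=n(\varepsilon)$, where $n(\varepsilon)\to\infty$ sufficiently slowly. ∎

### Part 2. The outgoing characteristics

Put
$$
U=\varepsilon^{-1}t^{1/2}u,\qquad I_b=\{t:\ t_\varepsilon\le t<T_\varepsilon,\ \tau(t)\le b\}.
$$
For $t_\varepsilon\le t<T_\varepsilon$, let $\Gamma_s$ be the characteristic $r=r(t,s)$ defined by
$$
\partial_tr=c(u(t,r)),\qquad r(t_\varepsilon,s)=t_\varepsilon+s .
$$
In the next lemma, $b$ is allowed to exceed $\tau_*$.

**Lemma 2.3.** *Fix $b>0$ and $S>1$. Uniformly for $t\in I_b$ and $s\ge-S$, one has*
$$
U(t,r(t,s))=F(s)+o(1), \tag{2.3}
$$
$$
r(t,s)-t=s+\tau(t)F^p(s)+o(1). \tag{2.4}
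$$

**Proof.** For $s\ge-1$, one has $r(t,s)=t+s$ and $U=F(s)=0$, so let $s\le-1$. Define
$$
\Phi=\int_0^uc(y)\,dy,\qquad q=\int_r^\infty y\,u_t(t,y)\,dy,\qquad W_\pm=r\Phi\pm q,\qquad L_\pm=\partial_t\pm c(u)\partial_r .
$$
The functions $W_\pm$ vanish for $r\ge t-1$. Since $q_r=-ru_t$ and, by the equation, $q_t=-rc^2u_r$, one has $L_\pm W_\pm=\pm c\Phi$. Together with $W_++W_-=2r\Phi$, this gives
$$
L_-W_-=-c\Phi,\qquad L_+\big(r^{-1/2}W_+\big)=\frac c2\,r^{-3/2}W_- . \tag{2.5}
$$

For $T\in I_b$, let
$$
D_T=\{(t,r):\ t_\varepsilon\le t\le T,\ r(t,-S)\le r\le t-1\}.
$$
This is the region swept out by the curves $\Gamma_s$, $-S\le s\le-1$, up to time $T$. We argue by continuous induction and assume that
$$
|U|\le A+1\quad\text{in }D_T . \tag{2.6}
$$
By Lemma 2.2, the bound $|U|\le A+1$ holds everywhere for $t\le t_\varepsilon$. All estimates below are uniform in $T$.

By (2.6), $|c-1|\le C\tau'(t)$ in $D_T$. Integration along $\Gamma_{-S}$ shows that
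$$
|r-t|\le C\quad\text{in }D_T . \tag{2.7}
$$
Starting from a point of $D_T$, follow the integral curve of $L_-$ backward until it meets the line $r=t-1$. By (2.7), this takes a time at most $C$. The radius increases as one goes backward, so this arc lies in $D_T\cup\{t\le t_\varepsilon\}$, where $|u|\le C\varepsilon$. The first equation in (2.5) therefore gives
$$
|W_-|\le C\varepsilon\quad\text{in }D_T .
$$
Since $\Phi=u+O(u^2)$, and $r/t=1+o(1)$ by (2.7), it follows that in $D_T$
$$
G\equiv\frac{W_+}{2\varepsilon r^{1/2}}=\frac{r^{1/2}\Phi}{\varepsilon}-\frac{W_-}{2\varepsilon r^{1/2}}=U+o(1).
$$
The second equation in (2.5) gives $|L_+G|\le Ct^{-3/2}$. Thus $G$ varies by at most $Ct_\varepsilon^{-1/2}=o(1)$ along $\Gamma_s$. At $t=t_\varepsilon$, one has $U=F(s)+o(1)$ by Lemmas 2.2 and A.3. This proves (2.3) for $t\le T$.

In particular, $|U|\le A+\frac12$ in $D_T$, which improves (2.6). Hence (2.6) and (2.3) hold on all of $I_b$. Finally, along $\Gamma_s$,
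$$
\partial_t(r-t)=c(u)-1=\tau'(t)\big(F^p(s)+o(1)\big).
$$
Integrating, and using $\tau(t_\varepsilon)\to0$ and $\tau(t)\le b$, one obtains (2.4). ∎

Before the critical time, Lemma 2.3 implies that $U$ is Lipschitz up to a small error.

**Lemma 2.4.** *Fix $0<b<\tau_*$ and set $\Lambda=(1-b/\tau_*)^{-1}\sup|F'|$. For each fixed $R>0$,*
$$
|U(t,t+\sigma)|\le A+o(1),\qquad |U(t,t+\sigma)-U(t',t'+\sigma')|\le\Lambda|\sigma-\sigma'|+o(1),
$$
*uniformly for $\sigma,\sigma'\ge-R$ and $t,t'\in I_b$ with $|t-t'|\le1$.*

**Proof.** Take $S=R+bA^p+1$. By (2.4), both points lie to the right of $\Gamma_{-S}$. Hence they lie on curves $\Gamma_s$, $\Gamma_{s'}$ with $s,s'\ge-S$. The function $s\mapsto s+\tau(t)F^p(s)$ has derivative at least $1-b/\tau_*$, and $|\tau(t)-\tau(t')|\le\varepsilon^p$. So (2.4) yields
$$
(1-b/\tau_*)|s-s'|\le|\sigma-\sigma'|+o(1).
$$
Both assertions now follow from (2.3). ∎

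## §3. The lower bound on $T_\varepsilon$

Fix $0<b<\tau_*$ and put $K=A+2\Lambda+3$, with $\Lambda$ as in Lemma 2.4. Note that $\Lambda$ does not depend on $R$. We make the inductive hypothesis that, for some $T<T_\varepsilon$ with $\tau(T)\le b$,
$$
\mu(t)\le K\varepsilon t^{-1/2},\qquad t_0\le t\le T. \tag{3.1}
$$
In this section, constants and the required smallness of $\varepsilon$ may depend on $b$ and $K$, but not on $T$.

**Lemma 3.1.** *Assume (3.1). For $t_0\le t\le T$ and $d=t-r\ge1$, one has*
$$
|\partial_r^3u|+|\partial_t^3u|\le C\varepsilon t^{-1/2}d^{1/2}, \tag{3.2}
$$
$$
|u|\le C\varepsilon t^{-1/2}d^{-1/3}. \tag{3.3}
$$

**Proof.** Since $\mu^p\le K^p\tau'$ and $\tau\le b$, Lemma 2.1 gives $E\le C\varepsilon^2$.

**(i) The third derivatives.** Let $\phi\in C_0^\infty(\mathbb R^2)$ be scalar or tensor valued, with $|\phi|$ radial. Integrating $\partial_r|\phi|^2$ from $r$ to $\infty$ gives $r|\phi|^2\le C\|\phi\|\,\|\nabla\phi\|$. Together with Sobolev's embedding, this yields
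$$
|\phi|\le C(1+r)^{-1/2}\|\phi\|_{H^2}.
$$
Apply this to $\phi=\nabla^3u$ and to $\phi=\partial_t^3u=\Delta(au_t)$. By Lemma A.2 and (2.2), both have $H^2$ norm at most $C\sqrt E\le C\varepsilon$. Since $t=r+d\le(1+r)d$, (3.2) follows.

**(ii) The solution itself.** Let $\rho=(t^2-r^2)^{1/2}$. By the definitions of $X$ and $Y$,
$$
\rho\,\partial_r(\rho u)=(t^2-r^2)u_r-ru=tg,\qquad g\equiv Y-\frac rtX-t(a-1)u_r .
$$
Here $t|a-1|\le Ct\tau'(t)\le C$, because $t\tau'=\frac12\tau+\varepsilon$ for $p=1$ and $t\tau'=\varepsilon^2$ for $p=2$. Hence $\|g\|\le C\sqrt E\le C\varepsilon$.

Integrate $\partial_r(\rho u)=tg/\rho$ from $r$ to $t-1$, where $u$ vanishes. By the Cauchy–Schwarz inequality and $\rho^2\ge t(t-r)$,
$$
t(t-r)\,u^2\le C\|g\|^2\int_r^{t-1}\frac{t\,dy}{y(t-y)}\le C\varepsilon^2\Big(\ln\frac tr+\ln d\Big).
$$
If $r\ge1$, then $t/r\le1+d$. If $1/t\le r<1$, then $t/r\le t^2\le(1+d)^2$. In both cases the bracket is at most $3\ln(1+d)\le Cd^{1/3}$, which proves (3.3) for $r\ge1/t$. For $r<1/t$, it then follows from
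$$
|u(t,r)-u(t,1/t)|\le K\varepsilon t^{-3/2},
$$
which is a consequence of (3.1). ∎

We can now improve the inductive hypothesis.

**Lemma 3.2.** *If (3.1) holds and $\varepsilon$ is small, then (3.1) holds with $K-1$ in place of $K$.*

**Proof.** For $t\le t_\varepsilon+1$, this follows from Lemma 2.2. Fix a point $(t,r)$ with $t_\varepsilon+1\le t\le T$ and $d=t-r\ge1$. For $0\le y\le\frac12$, let $f$ be either of the functions
$$
f(y)=\varepsilon^{-1}t^{1/2}u(t,r+y),\qquad f(y)=\varepsilon^{-1}t^{1/2}u(t-y,r).
$$
We have to show that $|f(0)|\le K-1$ and $|f'(0)|\le K-1$.

By Lemma 3.1 and the support property of $u$, there is a constant $N\ge16$, independent of $\varepsilon$, $T$, and the point, such that
$$
|f|\le Nd^{-1/3},\qquad |f'''|\le Nd^{1/2}\qquad\text{on }[0,\tfrac12].
$$
Choose
$$
h=N^{-1/2}d^{-1/4}\le\tfrac14,\qquad R=(4N^{3/2})^{12}.
$$
Taylor's formula gives
$$
|4f(h)-f(2h)-3f(0)-2hf'(0)|\le2h^3\sup|f'''|\le2h,
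$$
and therefore
$$
|f'(0)|\le1+\frac{3|f(h)-f(0)|+|f(2h)-f(h)|}{2h}. \tag{3.4}
$$

**(i) $d\ge R$.** The fraction in (3.4) is at most $4Nd^{-1/3}/h=4N^{3/2}d^{-1/12}\le1$. Hence $|f'(0)|\le2$. Also $|f(0)|\le Nd^{-1/3}\le1$.

**(ii) $1\le d\le R$.** One has either $f(y)=U(t,r+y)$ or, by (3.1) and $t\ge t_\varepsilon\to\infty$,
$$
f(y)=\Big(\frac t{t-y}\Big)^{1/2}U(t-y,r)=U(t-y,r)+o(1).
$$
In both cases $U$ is evaluated at a time in $I_b$ and at $\sigma=y-d\ge-R$. By Lemma 2.4, $|f(0)|\le A+o(1)$, and the numerator in (3.4) is at most $4\Lambda h+o(1)$. Since $h\ge N^{-1/2}R^{-1/4}$, which is independent of $\varepsilon$, one obtains $|f'(0)|\le1+2\Lambda+o(1)$.

In either case, $|f(0)|$ and $|f'(0)|$ are at most $A+2\Lambda+2=K-1$ for small $\varepsilon$. ∎

The hypothesis (3.1) is true for $T=t_0$. By Lemma 3.2 and continuous induction, it holds for every $T<T_\varepsilon$ with $\tau(T)\le b$. If one had $\tau(T_\varepsilon)\le b$, then $T_\varepsilon$ would be finite while $\mu\le K\varepsilon\le\delta$ on $[t_0,T_\varepsilon)$, contrary to Lemma 2.1. As $b<\tau_*$ was arbitrary,
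$$
\liminf_{\varepsilon\to0}\tau(T_\varepsilon)\ge\tau_* , \tag{3.5}
$$
where $\tau(\infty)=\infty$.

## §4. The upper bound on $T_\varepsilon$

Let $b>\tau_*$. The derivative of $s\mapsto s+bF^p(s)$ is negative somewhere, so there are $s_1<s_2$ with
$$
s_1+bF^p(s_1)>s_2+bF^p(s_2).
$$
Suppose that $\tau(T_\varepsilon)>b$ for a sequence $\varepsilon\to0$. For small $\varepsilon$ in this sequence, the time $t$ with $\tau(t)=b$ belongs to $I_b$, and (2.4) gives $r(t,s_1)>r(t,s_2)$. On the other hand, $r(t_\varepsilon,s_1)<r(t_\varepsilon,s_2)$. So $\Gamma_{s_1}$ and $\Gamma_{s_2}$ meet before the time $T_\varepsilon$. This is impossible, because they are distinct integral curves of the smooth vector field $L_+$. As $b>\tau_*$ was arbitrary,
$$
\limsup_{\varepsilon\to0}\tau(T_\varepsilon)\le\tau_* . \tag{4.1}
$$

**Proof of Theorem 1.1.** The smooth solution exists by Lemma A.1. By (3.5) and (4.1), $T_\varepsilon$ is finite for small $\varepsilon$, and $\tau(T_\varepsilon)\to\tau_*$. For $p=1$, this says $2\varepsilon(\sqrt{T_\varepsilon}-1)\to2\tau_0$, which is (1.3). For $p=2$, it says $\varepsilon^2\ln T_\varepsilon\to\nu_0$, which is (1.4). ∎

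## Appendix. Three standard lemmas

The initial time is $t_0=M+1$, as in §§2–4.

**Lemma A.1** (Local theory; [7, §6.4], [13, Chapter 2]). *For small $\varepsilon$, problem (1.1) has a unique maximal solution $u\in C^\infty([t_0,T_\varepsilon)\times\mathbb R^2)$ with $c(u)>0$. It is radial by uniqueness, and it vanishes for $r\ge t-1$ by finite propagation speed. If $|u|\le\delta$ and all derivatives of $u$ of order at most two are bounded on $[t_0,T_\varepsilon)\times\mathbb R^2$, then $T_\varepsilon=\infty$.*

**Lemma A.2** (Moser inequalities; [7, §6.4], [13, Chapter 2]). *For $f,g\in C_0^\infty(\mathbb R^2)$ and $i,j\ge0$,*
$$
\|\nabla^if\,\nabla^jg\|\le C_{ij}\big(\|f\|_{L^\infty}\|\nabla^{i+j}g\|+\|g\|_{L^\infty}\|\nabla^{i+j}f\|\big).
$$
*If $H$ is smooth on $[-\delta,\delta]$, $|f|\le\delta$, and $j\ge1$, then $\|\nabla^jH(f)\|\le C_{H,j}\|\nabla^jf\|$.*

**Lemma A.3** (The linear wave equation; [7, §6.2, in particular Theorems 6.2.1 and 6.2.2]). *One has $|w_0|+|\partial w_0|\le At^{-1/2}$ for some constant $A$, and*
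$$
t^{1/2}w_0(t,t+\sigma)\to F(\sigma)\quad\text{as }t\to\infty,
$$
*locally uniformly in $\sigma$. The function $F$ is smooth, vanishes for $\sigma\ge-1$, and satisfies $|F^{(k)}(\sigma)|\le C_k(1+|\sigma|)^{-1/2-k}$. It vanishes identically only if $u_0\equiv u_1\equiv0$.*
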